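\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf CP}^1}
\newcommand{\G}{{\cal G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}

\title{On the functional equation $f(p(z))=g(q(z))$, where $p,q$ are arbitrary maps of compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p,q$ be nonconstant holomorphic maps defined on a compact Riemann surface, for instance rational functions. We determine when the equation $f\circ p=g\circ q$ has no rational solution but has a solution meromorphic outside closed sets of Hausdorff dimension zero. Zero cannot be replaced by any positive bound. We also describe the countable unions of algebraic curves that are equivalence relations with an invariant meromorphic function, which solves a problem of Lysenko.
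\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection{Motivation}

The equation
\begin{equation}\label{eq}
f\circ p=g\circ q
\end{equation}
was studied by L.~Flatto \cite{F} for polynomials $p,q$ of equal degree and entire $f,g$; see also \cite{HS}. The polynomial case was settled by S.~A.~Lysenko \cite{L}. In his theorem $p$ and $q$ are generalized polynomials, that is, maps of compact Riemann surfaces totally ramified at a common point $\infty$, and $f,g$ are meromorphic in punctured neighborhoods of infinity. If (\ref{eq}) is solvable, but not in rational functions, then the pair $p,q$ is derived from $z^n,(z+1)^m$ with $\lcm(n,m)\in\{2,3,4,6\}$.

That argument depends on a group of germs at the totally ramified point, so it does not apply to general rational functions. The later work known to us deals with rational solutions \cite{P} and with rational first integrals of correspondences \cite{Be,PS}.

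Here we drop all conditions on $p$ and $q$, and we allow $f$ and $g$ to have infinitely many singularities. We also solve the problem raised in the introduction to \cite{L}, which asks for all equivalence relations on $\C$ that are countable unions of algebraic curves and have a nonconstant invariant meromorphic function.

\subsection{Formulation of the problem}

Let $p:X\to Y$ and $q:X\to Z$ be nonconstant holomorphic maps of compact Riemann surfaces. Call a set \emph{small} if it is closed and has Hausdorff dimension zero. Finite sets and closed sets of logarithmic capacity zero are small. A \emph{solution} of (\ref{eq}) is a pair of nonconstant functions $f,g$, meromorphic outside small subsets of $Y$ and $Z$, such that (\ref{eq}) holds wherever both sides are defined. It is \emph{rational} if these subsets can be taken empty. We look for the pairs $p,q$ that have a solution but no rational one.

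\subsection{Main result}

\begin{example}\label{ex1}
Consider the following pairs of rational functions:
\begin{enumerate}
\item[(a)] $\tilde p=z^n$, $\tilde q=(z+1)^m$, where $n,m\ge2$ and $\lcm(n,m)\in\{2,3,4,6\}$;
\item[(b)] $\tilde p=z^n+z^{-n}$, $\tilde q=z^m+\lambda z^{-m}$, where $n,m\ge1$, $\lambda\in\C^*$ and $|\lambda|\ne1$.
\end{enumerate}
Both maps in each pair are Galois coverings. Their deck groups generate an infinite group $\Gamma$ acting properly discontinuously on $\C$ in case (a) and on $\C^*$ in case (b). A nonconstant meromorphic function on the quotient gives a solution $\tilde f,\tilde g$.
\end{example}

\begin{example}\label{ex2}
Take $\tilde p,\tilde q$ from Example \ref{ex1}. Let $h:Y\to\PP$ and $k:Z\to\PP$ be nonconstant holomorphic maps such that the curves
\[
Y_1=\{(y,z)\mid h(y)=\tilde p(z)\},\qquad Z_1=\{(z,w)\mid \tilde q(z)=k(w)\}
\]
are irreducible. Let $(p,r,q):X\to Y\times\PP\times Z$ be any nonconstant holomorphic map making the following diagram commute:
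\[
\begin{array}{ccccc}
Y&\stackrel{p}{\longleftarrow}&X&\stackrel{q}{\longrightarrow}&Z\\
\downarrow{\scriptstyle h}&&\downarrow{\scriptstyle r}&&\downarrow{\scriptstyle k}\\
\PP&\stackrel{\tilde p}{\longleftarrow}&\PP&\stackrel{\tilde q}{\longrightarrow}&\PP
\end{array}
\]
Then $f=\tilde f\circ h$, $g=\tilde g\circ k$ is a solution with finitely many singularities. By irreducibility, $r$ maps each fiber of $p$ (resp.\ $q$) onto a fiber of $\tilde p$ (resp.\ $\tilde q$). Since a generic orbit of $\Gamma$ is infinite, there is no rational solution.
\end{example}

We prove that \emph{every pair $p,q$ with a solution but no rational solution arises from Example \ref{ex2}}. This fails as soon as singular sets of positive dimension are admitted.

\begin{example}\label{ex3}
Let $p=z^3$ and $q=z+\delta^2/(z-1)$, where $0<\delta<1/2$. The deck groups generate a Kleinian group $\Gamma$. It contains with index 3 the group generated by three involutions, each exchanging the inside and the outside of a circle of radius $\delta$ about a cube root of unity. The limit set is covered by $3\cdot2^j$ discs of diameter at most $2\delta^{2j+1}$, so its dimension tends to $0$ with $\delta$. A $\Gamma$-invariant meromorphic function on its complement yields $f,g$ satisfying (\ref{eq}). But $\Gamma$ has no finite orbit. Hence there is no rational solution, and the pair does not arise from Example \ref{ex2}, where $r^{-1}(\tilde p^{-1}(\infty))$ is a finite union of fibers of both $p$ and $q$.
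\end{example}

\subsection{Organization}

Section \ref{s1} restates the problem in terms of equivalence relations and lists the results. In Section \ref{s2} we attach a vertex-transitive graph to a relation. Section \ref{s3} studies the limit set and the quotient of its complement. In Section \ref{s4} we state the main group-theoretic lemma and deduce the classification from it. Section \ref{s5} treats solutions defined only near a finite set. The lemma is proved in Section \ref{s6}.

\subsection{Conventions}

Riemann surfaces are connected, and ${\cal M}(X)$ is the field of meromorphic functions on $X$. A small set does not disconnect a surface and is removable for bounded holomorphic functions. Images and preimages of small sets under nonconstant holomorphic maps of compact surfaces are small.

\section{Formulation of results}\label{s1}

\begin{theorem}\label{t1}
Suppose that (\ref{eq}) has no rational solution. It has a solution if and only if the pair $p,q$ arises from Example \ref{ex2}. In that case the diagram can be chosen so that every solution satisfies $f\circ p=\Phi\circ r$ with a $\Gamma$-invariant $\Phi$.
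\end{theorem}

For finite singular sets a local hypothesis is enough. The setting of \cite{L} is the case where $S$ is a single point.

\begin{theorem}\label{t2}
Suppose that (\ref{eq}) has no rational solution. Let $S\subset X$ be a nonempty finite set that is a union of fibers of $p$ and also a union of fibers of $q$. Let $f,g$ be meromorphic and nonconstant in punctured neighborhoods of the points of $p(S)$ and $q(S)$, and let (\ref{eq}) hold near $S$. Then the pair $p,q$ arises from Example \ref{ex2}.
\end{theorem}

\begin{definition}
An equivalence relation $R\subset X\times X$ is \emph{algebraic} if it is a union of at most countably many irreducible algebraic curves, none of them horizontal or vertical. These curves are its \emph{components}. It is \emph{finite} if it has finitely many components, and \emph{finitely generated} if finitely many components generate it. A \emph{first integral} of $R$ is a nonconstant function $F$, meromorphic outside a small set $S$, such that $F(x)=F(y)$ whenever $(x,y)\in R$ and $x,y\notin S$.
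\end{definition}

From now on ``relation'' means an algebraic equivalence relation. It is well known that the classes of a finite relation are the fibers of a holomorphic map onto a compact Riemann surface; see, e.g., \cite{PS}. So (\ref{eq}) has a rational solution exactly when the relation generated by the fibers of $p$ and $q$ is finite.

Let $E$ be $\C$ or $\C^*$. Let $\Gamma\subset\Aut E$ be an infinite group acting properly discontinuously, and let $H\subset\Gamma$ be a finite subgroup. Then $E/H$ is $\PP$ with one or two punctures. The pairs of points with the same image in $E/\Gamma$ form algebraic curves, one for each double coset $H\gamma H$. Their closures form a relation on $\PP$.

\begin{definition}
Such a relation is \emph{standard}. Its preimage under a nonconstant holomorphic map $r:X\to\PP$ is \emph{Euclidean}.
\end{definition}

A meromorphic function on $E/\Gamma$ gives a Euclidean relation a first integral with finite $S$.

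\begin{theorem}\label{t3}
A relation with a first integral is either Euclidean or an increasing union of finite relations.
\end{theorem}

The answer to Lysenko's problem is as follows.

\begin{corollary}
Let $R$ be an equivalence relation on $\C$ that is a countable union of algebraic curves. A nonconstant meromorphic function on $\C$, constant on every class, exists if and only if $R$ has one of the following forms:
\begin{enumerate}
\item[(a)] $\{r(z)=r(w)\}$, where $r$ is a nonconstant rational function;
\item[(b)] $\bigcup_n\{P_n(z)=P_n(w)\}$, where each polynomial $P_n$ is a right composition factor of $P_{n+1}$, and $P_n$ converges locally uniformly to a nonconstant entire function;
\item[(c)] $\{\rho(r(z))=\rho(r(w))\}$, where $r$ is a nonconstant polynomial and $\rho:\C\cong E/H\to E/\Gamma$ is the projection, with $E,\Gamma,H$ as above.
\end{enumerate}
\end{corollary}

An infinite relation of type (b) is given by $P_0=z$, $P_{n+1}=P_n+\varepsilon_nP_n^2$, where $\varepsilon_n\neq0$ tends to $0$ fast enough.

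\section{An algebraic set-up}\label{s2}

The construction below is a geometric form of the group $G$ and the set $G/U$ of \cite[Section 2]{L}. Compare also the generic graph of \cite{K}.

Let $R$ be a relation on $X$. Fix a countable union of classes $\Sigma$ containing the coordinates of all singular points of components, of all common points of two components, and of all ramification points of their projections. Fix $x_0\notin\Sigma$ and let $V$ be its class. A pair $(u,v)\in V\times V$ lies on exactly one component, which we call its \emph{type}. Each $v\in V$ determines a germ $\varphi_v:(X,x_0)\to(X,v)$ with graph in $R$.

Continue all the $\varphi_v$ along a path in $X\setminus\Sigma$ from $x_0$ to a point of $V$. Their final values define a permutation of $V$. It preserves types, because algebraic identities persist under continuation. These permutations form a transitive group $\Delta$, the \emph{monodromy group} of $R$. Since components are irreducible, the orbits of $\Delta$ on $V\times V$ are exactly the types. Hence the $\Delta$-invariant partitions of $V$ correspond to the subrelations of $R$.

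If $R$ is generated by finitely many components, join distinct $u,v\in V$ by an edge when $(u,v)$ or $(v,u)$ lies on one of them. We obtain a connected locally finite graph $\G$, on which $\Delta$ acts by automorphisms.

Let $N\subset\Delta$ be a normal subgroup with finite orbits. These orbits define a finite subrelation, and hence a map $r:X\to X'$. Then $R$ is the preimage of a relation $R'$ on $X'$, which we call a \emph{normal quotient} of $R$. For $R'$ we use the set $r(\Sigma)$ and the point $r(x_0)$. Its graph is $\G/N$ and its monodromy group is the image of $\Delta$. A normal quotient of a normal quotient is again a normal quotient, and a first integral of $R$ descends to $R'$.

\begin{lemma}\label{l1}
If the relation generated by the fibers of $p$ and $q$ has a standard normal quotient, then $p,q$ arises from Example \ref{ex2}.
\end{lemma}

\begin{proof}
Let $P\subset V$ be the fiber of $p$ through $x_0$. Its stabilizer $\Delta_P$ is transitive on $P$ and contains the stabilizer of $x_0$. So $r(P)$ is the orbit of $r(x_0)$ under the group $\Delta_PN$, which contains the stabilizer of $r(x_0)$. The translates of $r(P)$ therefore partition $V/N$. This means that $r$ maps generic fibers of $p$ onto classes of a finite subrelation of $R'$.

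Such a subrelation is a finite union of double cosets closed under multiplication, that is, a finite group $H_1$ with $H\subset H_1\subset\Gamma$. Let $\tilde p$ extend the map $E/H\to E/H_1$. Then $\tilde p\circ r=h\circ p$ for some $h$, and $(p,r)$ maps $X$ onto $Y_1$. In particular $Y_1$ is irreducible. In the same way we get $H_2$, $\tilde q$ and $k$. The groups $H_1,H_2$ generate $\Gamma$.

Let $E=\C$. Then $H_1,H_2$ are groups of rotations, of orders $n,m$ say. As $\Gamma$ is infinite, they are nontrivial and have different centers, which we move to $0$ and $-1$. Thus $H=1$. The translations in $\Gamma$ form a nonzero discrete group invariant under a rotation of order $\lcm(n,m)$. This gives Example \ref{ex1}(a).

Let $E=\C^*$. A finite group of maps $z\mapsto\varepsilon z$ is normal in $\Aut\C^*$. As $\Gamma$ is infinite, each $H_i$ must contain a map $z\mapsto a_i/z$. Rescale so that $a_1=1$. Then $|a_2|\ne1$, since otherwise $\Gamma$ would lie in a compact group. Hence $H\subset H_1\cap H_2$ consists of rotations. Using a power of $z$ as the coordinate on $E/H$, we get Example \ref{ex1}(b).
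\end{proof}

\begin{thmA}[Trofimov {\cite[Theorem 2]{T}}; see {\cite[Theorem 2.17]{Mo}}]
Let a group act transitively on a connected locally finite graph of polynomial growth. Then there is an invariant partition of the vertices into finite sets such that the induced permutation group on these sets is finitely generated, virtually nilpotent, and has finite stabilizers.
\end{thmA}

\begin{lemma}\label{l2}
Let $R$ be infinite and finitely generated, and let $\G$ have polynomial growth. Then there are a normal quotient $R'$, a finite Galois covering $\theta:W\to X'$ with group $H$, and an infinite group $\Gamma$ with $H\subset\Gamma\subset\Aut W$, such that the classes of $R'$ are the sets $\theta(\Gamma w)$. If this $\Gamma$ is discrete in $\Aut W$, then $R'$ is standard.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of the action on the partition in Theorem A, and pass to the normal quotient. We may then assume that $\Delta$ is virtually nilpotent and that the stabilizer $H$ of $x_0$ is finite.

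Consider the field generated by the germs $f\circ\varphi_u$, where $f\in{\cal M}(X)$ and $u\in V$. Continuation along loops acts on it through $H$, and the fixed elements are rational. So it equals ${\cal M}(W)$ for a Galois covering $\theta:W\to X$ with group $H$. The $\varphi_u$ become maps $W\to X$, with $\varphi_{x_0}=\theta$.

Let $\delta\in\Delta$ be given by a path from $x_0$ to $v$. Continuation along this path, followed by composition with $\varphi_v$, is an automorphism of ${\cal M}(W)$ taking $f\circ\varphi_u$ to $f\circ\varphi_{\delta u}$. Thus $\Gamma=\Delta$ acts faithfully on $W$ and permutes the $\varphi_u$ transitively. This proves the first assertion.

If $W$ has positive genus, then $\Aut W$ is compact and $\Gamma$ is not discrete. If $W=\PP$, an infinite discrete virtually nilpotent group is elementary. It acts properly discontinuously on the complement of its one or two limit points \cite[Chapter 5]{Bea}, so $R'$ is standard.
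\end{proof}

\section{The limit set}\label{s3}

In this section $R$ is an infinite relation with a first integral $F$, meromorphic outside a small set $S$. The classes meeting $S$ fill a countable union of small sets, so we may choose $x_0$ with $V\cap S=\emptyset$. Let $\Lambda$ be the set of accumulation points of $V$, and put $\Omega=X\setminus\Lambda$. (For regular sets of general correspondences see \cite{BP}.)

\begin{lemma}\label{l3}
\begin{enumerate}
\item[(a)] $\Lambda$ is a nonempty closed subset of $S$ and a union of classes.
\item[(b)] A compact subset of $\Omega\times\Omega$ meets only finitely many components.
\item[(c)] $Q=\Omega/R$ is a Riemann surface, and the projection $\pi:\Omega\to Q$ is holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $V$ is infinite and $F$ is constant on it, so $\emptyset\ne\Lambda\subset S$. The projections of the normalization of a component are open and finite-to-one, so $\Lambda$ is a union of classes.

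(b) The assertion holds for compact subsets of $(X\setminus S)^2$, where all components lie in the analytic curve $F(x)=F(y)$.

Any compact subset of $\Omega$ is contained in a compact set $K\subset\Omega$ whose complement is a finite union of discs with boundary circles missing $S$. Join these circles to $x_0$ by arcs in $X\setminus S$. We get a path-connected compact set $L\subset X\setminus S$ containing $\partial K$ and $x_0$. All but finitely many components $C$ miss $L\times L$, $\{x_0\}\times K$ and $K\times\{x_0\}$. We show that such a $C$ misses $K\times K$.

Suppose $(x,y)\in C\cap(L\times K)$. Move $x$ along $L$ to $x_0$ and lift the path to $C$. The point $y$ cannot meet $\partial K\subset L$, so we arrive in $\{x_0\}\times K$, which is impossible. Thus $C$ misses $L\times K$, and likewise $K\times L$. Now suppose $(x,y)\in C\cap(K\times K)$. Move $x$ towards $x_0$ until it first meets $L$. Meanwhile $x$ stays in $K$, and hence so does $y$. We arrive in $L\times K$, which is again impossible.

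(c) Let $z$ be a coordinate centered at $x\in\Omega$. By (b), near $(x,x)$ the relation consists of finitely many Puiseux branches $y_1(z),\dots,y_e(z)$ through this point. Their leading exponents form a finite multiplicative group of positive numbers, so they all equal 1. The product $y_1\cdots y_e$ is holomorphic, is constant on local classes, and has a zero of order $e$. Hence its fibers near $x$ are exactly the local classes. As $\pi$ is open, this function gives a chart on $Q$. Two charts are compatible because they pull back to holomorphic functions with the same fibers on a component. Finally, $Q$ is Hausdorff because $R\cap\Omega^2$ is closed by (b).
\end{proof}

For the rest of the section $R$ is finitely generated. Let $e(x)$ be the local degree of $\pi$ at $x$.

\begin{lemma}\label{l4}
Each $\xi\in Q$ has a disc neighborhood $D$ such that every component of $\pi^{-1}(D)$ is a disc, mapped properly onto $D$ and branched at most over $\xi$. The monodromy $\iota_\xi$ of $\pi$ around $\xi$ has the following property: only finitely many edges of $\G$ join cycles of $\iota_\xi$ of different lengths, and for all but finitely many $\xi$ there are no such edges.
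\end{lemma}

\begin{proof}
Let $\tilde C$ be the disjoint union of the normalizations of the generators and their transposes, with projections $a,b$. Over $\Omega$ we have $\pi\circ a=\pi\circ b$. Let $B\subset Q$ be the finite set of images of the critical points of $a$ and $b$ lying over $\Omega$.

Call a component of $\pi^{-1}(D)$ regular if it is proper over $D$ and unbranched over $D\setminus\{\xi\}$. A regular component is a disc. Choose $D$ so small that $D\setminus\{\xi\}$ misses $B$ and one component is regular. If $D_1$ is regular, then each component of $a^{-1}(D_1)$ is proper over $D$ and unbranched over $D\setminus\{\xi\}$. It is mapped by $b$ onto a component of $\pi^{-1}(D)$, which is therefore regular. Since $\tilde C$ generates $R$, every component is reached in this way.

The cycles of $\iota_\xi$ correspond to the points $x\in\pi^{-1}(\xi)$ and have lengths $e(x)$. Each point $c\in\tilde C$ over $\xi$ accounts for finitely many edges, which join the cycles of $a(c)$ and $b(c)$. If $c$ is not critical for $a$ or $b$, then $e(a(c))=e(b(c))$.
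\end{proof}

Thus the critical values of $\pi$ form a closed discrete set, and $\pi$ is a covering with fiber $V$ over its complement $Q^\circ$. Let $\Delta_0\subset\Delta$ be the monodromy group of this covering. The part of a component of $R$ lying over $Q^\circ$ is connected, so the orbits of $\Delta_0$ on $V\times V$ are again the types. Choose, for each neighbor of $x_0$ in $\G$, an element of $\Delta_0$ taking $x_0$ to it. As $\G$ is connected, these elements $\delta_1,\dots,\delta_s$ generate a transitive group.

The next proof uses the counting of inverse branches familiar from complex dynamics \cite{BD,D}, and the action of a correspondence on square-integrable forms, as in \cite{DKW}.

\begin{lemma}\label{l5}
The two projections of any component of $R$ have the same degree.
\end{lemma}

\begin{proof}
Suppose that the projections $a,b$ of the normalization $\tilde C$ of a component have degrees $d>d'$. Put $\kappa=d'/d$ and fix a smooth area form $\omega$ of total mass 1 on $X$.

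An \emph{$n$-chain} is a sequence $c_1,\dots,c_n\in\tilde C$ with $b(c_i)=a(c_{i+1})$. It leads from $a(c_1)$ to $b(c_n)$. At most $d'^{\,n}$ such chains lead to a given point. An \emph{$n$-branch} over a disc $D$ is a holomorphic family of $n$-chains that start at the variable point of $D$ and avoid the critical points of $a$ and $b$. Its end map $D\to X$ is locally injective and has graph in $R$. Distinct branches have no chain in common.

\emph{Step 1: most branches are small.} Let $T$ be the image under $a$ of the critical points of $a$ and $b$. Choose $\ell$ with $|T|\sum_{n\ge\ell}\kappa^n<1/4$. Let $T_\ell$ be the finite set of points from which a chain of length $<\ell$ leads to $T$, and let $D\cap T_\ell=\emptyset$.

An $n$-branch whose end map omits $T$ has $d$ extensions to an $(n+1)$-branch. The number of other $n$-branches is $0$ for $n<\ell$, and at most $|T|d'^{\,n}$ in general. So there are at least $\frac34d^n$ branches of each length $n$. The areas of their end maps, counted with multiplicity, add up to at most $d'^{\,n}$. Hence at least $\frac12d^n$ of them have area at most $4\kappa^n$. By the length--area inequality, the images of a fixed compact subset of $D$ under these end maps have diameters tending uniformly to $0$.

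\emph{Step 2: most branches end away from $T_\ell$.} Put ${\cal L}\chi=d^{-1}a_*b^*\chi$, and let $\|\nabla\chi\|^2$ be the Dirichlet integral. The Cauchy--Schwarz inequality gives $\|\nabla{\cal L}\chi\|\le\sqrt\kappa\,\|\nabla\chi\|$. By the Poincar\'e inequality on $\tilde C$,
\[
\Bigl|\int_X({\cal L}\chi-\chi)\,\omega\Bigr|
=\Bigl|\int_{\tilde C}b^*\chi\,\Bigl(\frac{a^*\omega}{d}-\frac{b^*\omega}{d'}\Bigr)\Bigr|\le c\,\|\nabla\chi\|.
\]
Hence $\int{\cal L}^n\chi\,\omega\le\int\chi\,\omega+c'\|\nabla\chi\|$ for all $n$. Points have capacity zero, so we can choose a smooth $\chi\ge0$, equal to 1 on an open neighborhood $O$ of $T_\ell$, for which the right side is less than $1/8$. Also ${\cal L}^n\chi$ minus its mean tends to $0$ in $L^2$. So, for large $n$, any fixed open set contains a point where ${\cal L}^n\chi\le1/4$. At most $\frac14d^n$ branches send this point into $O$.

\emph{Step 3: returning branches.} Choose discs $U_1,\dots,U_t$, each relatively compact in a disc missing $T_\ell$, and compact sets $K_i\subset U_i$ whose interiors cover $X\setminus O$. By Steps 1 and 2, for large $n$ and each $i$ there is $j(i)$ such that at least $d^n/(4t)$ branches send $U_i$ into $K_{j(i)}$. Compose them along a cycle of the map $i\mapsto j(i)$. For large $n$ we get a disc $U$, a compact set $K\subset U$, an integer $m$, and $M>d'^{\,m}$ branches of length $m$ sending $U$ into $K$. Their $j$-fold compositions take any $x\in U$ to at least $(M/d'^{\,m})^j$ distinct points. So the class of $x$ has infinitely many points in $K$.

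\emph{Step 4: a Cantor set in $S$.} Let $\varphi:U\to K$ be one of these end maps. Its iterates are finite-to-one on $K$ and converge uniformly to a fixed point $o$. Near $o$ there is a coordinate in which $\varphi(z)=\mu z$ with $0<|\mu|<1$. By Step 3, this coordinate disc contains a point $o'\ne o$ equivalent to $o$.

Let $\psi(z)=o'+cz^\alpha+\cdots$, with $c\neq0$, be a Puiseux branch of $R$ through $(o,o')$. Let $D_*$ be a disc about $o'$ so small that $z^\alpha$ is univalent near its closure. For large $j$, a determination of $\psi(\mu^jz)$ is univalent on $D_*$. Its image is relatively compact in $D_*\setminus\{o'\}$ and tends to $o'$ as $j\to\infty$. So two of these maps have images with disjoint closures.

These two conformal contractions generate a Cantor set of positive Hausdorff dimension, in which the fixed points of their compositions are dense. Each composition preserves $F$, so its attracting fixed point lies in $S$. This contradicts $\dim S=0$.
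\end{proof}

Since $\dim\Lambda=0$, there are points $z_n\in\Lambda$ and annuli
\begin{equation}\label{ann}
A_n=\{\rho_n\le|z-z_n|\le\rho'_n\}\subset\Omega,\qquad \rho_n'\to0,\quad\rho'_n/\rho_n\to\infty,
\end{equation}
in the charts of a fixed finite atlas. Otherwise every small disc centered on $\Lambda$ would contain two disjoint such discs whose radii are a fixed fraction of its own, and $\dim\Lambda$ would be positive.

\begin{lemma}\label{l6}
There is a finitely additive $\Delta_0$-invariant probability measure on the subsets of $V$.
\end{lemma}

\begin{proof}
Let $\psi_n$ equal 1 inside $A_n$ and 0 outside it, and let it be linear in $\log|z-z_n|$ on $A_n$. Then $\|\nabla\psi_n\|\to0$. Fix a closed disc $D\subset Q^\circ$ about $\pi(x_0)$. Let $m_n(v)$ be the mean of $\psi_n$ over the sheet of $\pi^{-1}(D)$ through $v$, taken in the coordinate of $D$.

Given $\delta\in\Delta_0$, thicken a loop representing it to a closed disc immersed in $Q^\circ$, with a copy of $D$ at each end. The lifts of this disc overlap with bounded multiplicity. The Poincar\'e inequality on the disc and the conformal invariance of the Dirichlet integral give
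\begin{equation}\label{poi}
\sum_{v\in V}|m_n(\delta v)-m_n(v)|^2\le c_\delta\|\nabla\psi_n\|^2\to0 .
\end{equation}

Only finitely many sheets meet $A_n$, so $f_n=\min(m_n,1-m_n)$ has finite support. For large $n$ we have $m_n(x_0)=0$. On the other hand $m_n$ takes the value 1, because $V$ accumulates at $z_n$. Pass from the first value to the second by applying the $\delta_i^{\pm1}$. By (\ref{poi}) the steps are uniformly small, so $\max f_n\ge1/3$ for large $n$. Thus $\|f_n\|_2\ge1/3$, while $\|f_n\circ\delta-f_n\|_2\to0$ for each $\delta$. Any weak$^*$ cluster point of the probability measures $f_n^2/\|f_n\|_2^2$ is invariant.
\end{proof}

\section{Relations with a first integral}\label{s4}

\begin{lemma}[Main group-theoretic lemma]\label{main}
Let $\Delta$ be a transitive group of automorphisms of an infinite connected locally finite graph $\G$ with vertex set $V$.
\begin{enumerate}
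\item[(a)] Suppose that $\Delta$ preserves a finitely additive probability measure on $V$. Suppose also that in every orbit of $\Delta$ on $V\times V$ a vertex occurs equally often as the first and as the second coordinate. Then $\G$ has at most two ends.
\item[(b)] There is a normal subgroup $N\subset\Delta$ with finite orbits such that no element of $\Delta$ acts on $\G/N$ with finite nonempty support.
\end{enumerate}
\end{lemma}

The proof is given in Section \ref{s6}.

\begin{proposition}\label{prop}
An infinite finitely generated relation with a first integral has a standard normal quotient.
\end{proposition}

\begin{proof}
By Lemma \ref{main}(b) we may pass to a normal quotient in which no nontrivial element of $\Delta$ has finite support. By Lemmas \ref{l5} and \ref{l6}, Lemma \ref{main}(a) applies to $\Delta_0$. So $\G$ has one or two ends.

A transitive graph with two ends has linear growth, so in that case Lemma \ref{l2} applies. The group $\Gamma$ is discrete, since otherwise a generic class would accumulate at one of its own points, outside the singular set of the first integral. So the quotient in Lemma \ref{l2} is standard.

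From now on $\G$ has one end. By Lemma \ref{l4}, the cycles of $\iota_\xi$ have finitely many different lengths, so $\iota_\xi$ has a finite order $\nu(\xi)$. Also, only finitely many edges leave the fixed set of a power of $\iota_\xi$. This fixed set is therefore finite or cofinite, and in the second case the power is trivial. Hence all but finitely many cycles have length $\nu(\xi)$. For all but finitely many $\xi$, every cycle has this length. Consequently
\begin{equation}\label{et}
e(x)=\nu(\pi(x))\quad\text{for all but finitely many }x\in\Omega,
\end{equation}
and $e(x)$ always divides $\nu(\pi(x))$.

The fundamental group $\Gamma$ of the orbifold $(Q,\nu)$ maps onto $\Delta_0$, so it is infinite. By the uniformization of orbifolds \cite[Appendix E]{Mi}, $Q=\tilde Q/\Gamma$, where $\tilde Q$ is the disc or the plane. Let $H\subset\Gamma$ be the stabilizer of $x_0$. Then $\Omega=\tilde Q/H$ and $V=\Gamma/H$. By (\ref{et}), the map $\tilde Q\to\Omega$ is branched over only finitely many points.

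\emph{Case 1: $\tilde Q$ is the disc.} The hyperbolic metric descends to $\Omega$ and $Q$. For large $n$ the annulus $A_n$ of (\ref{ann}) contains none of the finitely many branch points. By the Schwarz lemma, the length of its core circle $\gamma_n$ tends to $0$.

Let $K\subset Q^\circ$ be the union of loops representing $\delta_1,\dots,\delta_s$. The set $\pi^{-1}(K)$ is connected and contains $V$, so it meets $\gamma_n$ for large $n$. Thus $\pi(\gamma_n)$ is a loop of length tending to $0$ that meets the compact set $K$. Eventually it lies in an evenly covered disc. Then $\gamma_n$ bounds a disc in $\Omega$ on which $\pi$ is injective. This disc is one of the two sides of $\gamma_n$ in $X$. But the inner side contains $z_n\notin\Omega$, and for large $n$ the outer side contains two points of $V$. So this case does not occur.

\emph{Case 2: $\tilde Q=\C$.} Now $\Gamma$ is a discrete group of Euclidean motions and $H$ has infinite index in it. If $H$ is finite, put $E=\C$.

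Otherwise the translations in $H$ form a group $\Z\tau$ with $\tau\ne0$. The orbits of $H$ on $V=\Gamma/H$ are finite, because components have finite degree. So $H\cap\gamma H\gamma^{-1}$ has finite index in $H$ for every $\gamma\in\Gamma$, and the linear part of $\gamma$ must be $\pm1$. Hence $\Z\tau$ is normal in $\Gamma$. Put $E=\C/\Z\tau\cong\C^*$ and replace $\Gamma,H$ by their images in $\Aut E$.

In both situations $H$ is finite, $\Gamma$ is infinite, and $\pi$ is the map $E/H\to E/\Gamma$. The injective map $\Omega=E/H\to\PP$ omits an open set near $\Lambda$, so it extends across this small set to an isomorphism $X\to\PP$. Thus $R$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Example \ref{ex2} gives one implication. Conversely, let $f,g$ be a solution, and let $R$ be generated by the fibers of $p$ and $q$. It is infinite because there is no rational solution. The function $F=f\circ p=g\circ q$ is meromorphic outside a small set $S$ and is constant on every class that misses $S$. By continuity it is a first integral. Now apply Proposition \ref{prop} and Lemma \ref{l1}. The relation $R$ is the full preimage under $r$ of the standard relation, which gives the last assertion.
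\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Write $R$ as an increasing union of finitely generated relations $R_n$. If they are all finite, we are done. Otherwise we may assume that they are all infinite, and hence Euclidean by Proposition \ref{prop}. It is enough to show that the sequence stabilizes.

The quotient map of $R_n$ has the form $\Omega_n\to\C/\Gamma_n$, where $\Gamma_n$ is an infinite discrete group of motions (lift by the exponential if $E=\C^*$). The linear parts of its elements are 12th roots of unity. So $du^{12}$, where $u$ is the coordinate on $\C$, induces an $R_n$-invariant meromorphic 12-differential $\eta_n$ on $X$. The set $\Omega_n$ consists of the points where the order of $\eta_n$ exceeds $-12$.

The rational function $\eta_n/\eta_0$ is invariant under the infinite relation $R_0$, so it is constant. After rescaling $u$ we have $\eta_n=\eta_0$. Hence $\Omega_n=\Omega_0$, and the natural map $\C/\Gamma_n\to\C/\Gamma_{n+1}$ preserves $du^{12}$. It is therefore induced by a motion of $\C$. After conjugating we may assume that it is induced by the identity, so $\Gamma_n\subset\Gamma_{n+1}$.

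The union of the $\Gamma_n$ is discrete, since a generic class of $R$ does not accumulate outside $S$. A discrete group of motions of the plane is finitely generated, so the sequence stabilizes.
\end{proof}

\begin{proof}[Proof of the Corollary]
Each of the three types has an invariant function: $r$, $\lim P_n$, or a function lifted from $E/\Gamma$.

Conversely, let $F$ be invariant. No curve in $R$ is horizontal or vertical, since $F$ is nonconstant. An irreducible component of the composition of two curves in $R$ lies in $R$ up to finitely many points, so by countability it is one of these curves. Hence their closures form a relation on $\PP$, with first integral $F$ and $S=\{\infty\}$.

If this relation is finite, we get (a). Otherwise $\Lambda=\{\infty\}$, and this point is a class. In the Euclidean case $\Lambda$ is the preimage under $r$ of the punctures of $E/H$. So there is just one puncture, $r$ is a polynomial, and we get (c).

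In the remaining case $R$ is an increasing union of finite relations with $\{\infty\}$ as a class. They are given by polynomials $P_n$, each a right factor of the next. The map $\pi$ of Lemma \ref{l3} factors through $P_n$ and is unramified at $x_0$. So we can normalize $P_n(x_0)=0$, $P_n'(x_0)=1$. Let $D\ni x_0$ be a disc. By Lemma \ref{l3}(b), for large $n$ we have $P_n=\psi_n\circ\pi$ on $D$, with $\psi_n$ univalent on $\pi(D)$. By Koebe's distortion theorem the normalized maps $\psi_n$ form a normal family. So a subsequence of $P_n$ converges locally uniformly on $\C$ to a nonconstant function, and we get (b).
\end{proof}

\section{The local problem}\label{s5}

We use the following result of Lysenko, written here in a coordinate centered at the fixed point.

\begin{thmB}[{\cite[Theorem 1]{L}}]
Suppose that a group of conformal germs $(\C,0)\to(\C,0)$ preserves a nonconstant function meromorphic in a punctured neighborhood of $0$. Then its nontrivial elements tangent to the identity have the form $\zeta+c\zeta^{k+1}+\cdots$, $c\ne0$, with one and the same $k$. The coefficients $c$, together with $0$, form a discrete subgroup of $\C$.
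\end{thmB}

Such a group is virtually abelian. Indeed, if no nontrivial element is tangent to the identity, the multiplier embeds it in $\C^*$. Otherwise the $k$th power of every multiplier preserves a nonzero discrete subgroup of $\C$. Then there are finitely many multipliers, and the abelian subgroup of germs tangent to the identity has finite index.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $R$ be generated by the fibers of $p$ and $q$. We may assume that $S$ is one class. Put $F=f\circ p$, and choose a coordinate $z_s$ centered at each $s\in S$.

Let $t\mapsto(a(t),b(t))$ parametrize a branch of a component of $R$ through $(s,s')\in S\times S$, where $a,b$ have orders $\alpha,\beta$. It is a composition of branches of the generators through points of $S\times S$, so $F\circ a=F\circ b$ near $t=0$.

\emph{Step 1: if $s=s'$, then $\alpha=\beta$.} Suppose $\alpha<\beta$. Let $A(\rho)$ be the spherical area, with multiplicity, of the image under $F$ of $\{\rho<|z_s|<\rho_0\}$. Computing the area of the image of $\{\tau<|t|<\tau_0\}$ in two ways gives
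\[
\beta A(c'\tau^\beta)\le\alpha A(c\tau^\alpha)+O(1)\qquad(\tau\to0)
\]
with constants $c,c'>0$. For small $\tau$ we have $A(c'\tau^\beta)\ge A(c\tau^\alpha)$, so $A$ is bounded. By Picard's theorem $F$ is meromorphic at $s$. Comparing the local degrees of $F\circ a$ and $F\circ b$ now gives $\alpha=\beta$, a contradiction.

\emph{Step 2: $\G$ has polynomial growth.} The ratios $\beta/\alpha$ multiply under composition. By Step 1 there are positive integers $n_s$ such that $\beta/\alpha=n_{s'}/n_s$ for all branches through $(s,s')$. We may take them divisible by the orders $\alpha,\beta$ of all branches of the generators.

Put $z_s=\zeta_s^{n_s}$. The branches of the generators then lift to finitely many invertible holomorphic germs $\zeta_s\mapsto\zeta_{s'}$. These generate a groupoid with finitely many objects that preserves $F$. Its isotropy groups are finitely generated, and they are virtually abelian by Theorem B. So the number of its elements of word length at most $n$ is bounded by a polynomial in $n$.

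Take a generic point very close to $S$ and one of its lifts. Every point reached from it in at most $n$ steps is obtained by applying one of these elements to the lift. The number of points so reached is the size of a ball of radius $n$ in $\G$.

\emph{Step 3.} Apply Lemma \ref{l2}. The group $\Gamma$ preserves the finite set $S_W=\theta^{-1}(r(S))$. The function $F$ induces a nonconstant function $F_W$ in a punctured neighborhood of $S_W$, and $F_W\circ\gamma=F_W$ near $S_W$ for all $\gamma\in\Gamma$.

Suppose that nontrivial elements $\gamma_j\in\Gamma$ tend to the identity. For large $j$ they fix $S_W$ pointwise. By the identity theorem, $F_W\circ\gamma_j=F_W$ on a punctured disc independent of $j$. For generic $w$ in this disc the points $\gamma_jw\ne w$ tend to $w$, so $F_W$ is constant there, a contradiction. Thus $\Gamma$ is discrete and the normal quotient is standard. Lemma \ref{l1} completes the proof.
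\end{proof}

\section{Proof of the main group-theoretic lemma}\label{s6}

Part (a) is close to results of Soardi and Woess \cite{SW}, and the proof of (b) uses the rearrangement from Dietzmann's lemma. We give both arguments in full.

\begin{proof}[Proof of (a)]
Suppose that $\G$ has more than two ends. Choose $k$ so that the complement of the ball $B(v)$ of radius $k$ about a vertex $v$ has at least three infinite components.

Let $P$ be an infinite component of the complement of a finite connected set $K$. We shall use the following observation. The set $P$ contains balls of every radius, and all components of the complement of such a ball lie in $P$, except the one containing $K$.

Applying this repeatedly with radius $k$, we find in $P$ arbitrarily many disjoint infinite sets $P_i$, each a component of the complement of a ball. Each $P_i$ meets every large sphere about a fixed vertex. Hence
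\begin{equation}\label{sph}
\#\{w\in P\mid d(v,w)=n\}\to\infty\qquad(n\to\infty).
\end{equation}

Suppose that the complement of some ball has two components of measure at least $\varepsilon>0$. Placing a translate of this ball in each $P_i$, we see that every $P_i$ has measure at least $\varepsilon$. This is impossible when there are more than $1/\varepsilon$ of them. So the complement of any ball has exactly one component of positive measure. Call it \emph{heavy}.

The heavy components for the balls centered at a vertex $w$ are nested. A limit of geodesics from $w$ into them is a geodesic ray that eventually lies in the heavy component of the complement of any ball.

For $n>k$ let $O_n$ be the set of pairs $(v,w)$ such that $d(v,w)=n$ and $w$ is not in the heavy component of $\G\setminus B(v)$. This is a finite union of $\Delta$-orbits. By (\ref{sph}), the number of $w$ for a given $v$ tends to infinity with $n$. Now fix $w$. If $(v,w)\in O_n$, the ray from $w$ must meet $B(v)$, at a point whose distance from $w$ is between $n-k$ and $n+k$. So there are at most $(2k+1)|B(w)|$ such vertices $v$. By hypothesis the two counts are equal, which is a contradiction.
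\end{proof}

\begin{proof}[Proof of (b)]
Among normal subgroups with finite orbits, choose $N$ so that the simple graph $\G/N$ has the least valence. Replace $\G$ by $\G/N$ and $\Delta$ by its image. Suppose that some $\sigma\ne1$ has finite support. Let $\cal S$ be the set of conjugates of the powers of $\sigma$, and let $N_1$ be the normal subgroup it generates. The supports of the elements of $\cal S$ have bounded diameter. So the number $M$ of those that move a given vertex $v$ is finite.

Write a point of the orbit $N_1v$ as $\sigma_l\cdots\sigma_1v$, with $\sigma_i\in\cal S$ and $l$ minimal. Put
\[
\tau_i=(\sigma_{i-1}\cdots\sigma_1)^{-1}\sigma_i(\sigma_{i-1}\cdots\sigma_1)\in{\cal S}.
\]
Then $\sigma_l\cdots\sigma_1=\tau_1\cdots\tau_l$. Each $\tau_i$ moves $v$, since otherwise $\sigma_i$ could be omitted. If two of the $\tau_i$ were equal, we could bring them together by conjugating the factors between them. Replacing them by $\tau_i^2\in\cal S$ would then shorten the product. Hence $l\le M$, and the orbits of $N_1$ are finite.

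Since $\G$ is infinite and connected, there is an edge $uv$ with $\sigma u=u$ and $\sigma v\ne v$. Then $v$ and $\sigma v$ are distinct neighbors of $u$ in the same $N_1$-orbit. So $\G/N_1$ has smaller valence than $\G$, contrary to the choice of $N$.
\end{proof}

\end{document}
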